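\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}

\begin{document}

\title[Spheres defined by colorings of $3$-polytopes]
{Spheres and hyperelliptic involutions defined by colorings
of simple $3$-polytopes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57S12, 57S17, 57S25, 52B10}
\keywords{Real moment-angle manifold, affine coloring, hyperelliptic involution,
Hamiltonian subgraph}

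\begin{abstract}
N.~Erokhovets determined which quotients $\mathbb R\mathcal Z_P/H$ of the real
moment-angle manifold of a simple $3$-polytope are homeomorphic to $S^3$, and
deduced a classification of hyperelliptic involutions in $\Z_2^m/H$. We give an
elementary proof of both theorems. The sphere criterion follows from Euler's
formula and the fact that one explicit cellular $2$-cycle bounds modulo $2$.
The possible numbers of hyperelliptic involutions are found without listing
the colorings that have several of them.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A simple convex $3$-polytope $P$ with $m$ facets determines the {\it real
moment-angle manifold} $\mathbb R\mathcal Z_P$, which is made of $2^m$ copies of
$P$ permuted by the group $\Z_2^m$ (see \cite{BP15,DJ91}). Its quotient by a
subgroup $H$, acting freely or not, is encoded by a coloring of the facets with
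vectors. The closed orientable quotients come from {\it affine colorings}
$\lambda$ and are denoted $N(P,\lambda)$. We deal with two questions about them.

\begin{question}\label{Q1}
Which of the spaces $N(P,\lambda)$ are $3$-spheres?
\end{question}
\begin{question}\label{Q2}
Which involutions $\tau\in\Z_2^m/H$ are {\it hyperelliptic}, that is, satisfy
$N(P,\lambda)/\langle\tau\rangle\simeq S^3$, and how many of them can there be?
\end{question}

Both were answered by N.~Erokhovets in \cite{E24}. The answer to
{\bf Question \ref{Q1}} is \cite[Theorem 10.1]{E24}: {\it an affine coloring of
rank $r$ gives a sphere exactly when $r=0,1,2$ or $3$ and the edges separating
different colors form, respectively, the empty set, a circle, a theta-graph or
the graph $K_4$}. The difficult direction is necessity, and we know of two
earlier proofs. The one in \cite{E24} uses three connected sum decompositions,
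the Kneser--Milnor theorem, the Steinitz theorem and the asphericity of real
moment-angle manifolds of flag polytopes. The one in \cite[Section 3]{E24b},
which also covers dimension $4$, uses the simple connectivity of the space built
from $P$ and its Coxeter group \cite{D83}, Armstrong's theorem on fundamental
groups of orbit spaces \cite{A65}, and the formula of S.~Choi and H.~Park
\cite{CP17} for the rational cohomology of $N(P,\lambda)$.

Our proof (Theorem \ref{th:sphere}) needs none of these results. Call a maximal
connected one-colored union of facets a {\it region}. Copies of any region form
a closed surface in $N(P,\lambda)$. In a sphere this surface bounds modulo $2$,
and the equation saying so shows both that the colors of the regions are
independent and that {\it any two regions meet}. For $M\geqslant3$ pairwise
meeting regions Euler's formula reads $(M-3)(M-4)=0$, which gives the list.

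The closest earlier argument is that of \cite{E24b}. It also passes through the
independence of the colors and the fact that unions of regions are disks; what
is new here is the way to reach these facts. The use of separation by mirrors is
a classical idea in the theory of reflection groups (see \cite{D83,D08}). For
the easy sufficiency part we keep the argument of \cite[Construction 5.8]{E24}.

{\bf Question \ref{Q2}} goes back to A.D.~Mednykh and A.Yu.~Vesnin
\cite{M90,VM99a,VM99b}, who built hyperelliptic manifolds from Hamiltonian
subgraphs of right-angled polytopes. The answer is \cite[Theorem 11.5]{E24}:
{\it the hyperelliptic involutions are in bijection with the Hamiltonian
subgraphs that induce the coloring}, and their number belongs to an explicit
list. For small covers the relation to Hamiltonian cycles was found
independently by V.~Gorchakov \cite{G24} by means of branched coverings. As in
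\cite{E24}, we get the bijection directly from the sphere criterion (Theorem
\ref{th:ham}). The list of numbers is obtained in \cite{E24} from a pictorial
catalogue of complexes \cite[Theorem 11.7]{E24}. We neither use nor reproduce
the catalogue, and obtain the list from the condition that regions meet pairwise
(Theorem \ref{th:count}). One clause of \cite[Theorem 11.5]{E24} about rank $2$
turns out to have an exception, see Remark \ref{rem:exception}.

Section \ref{sec:def} contains the definitions.

Section \ref{sec:sphere} contains the whole proof of the sphere criterion. Its
only tools are cellular homology, the Jordan--Schoenflies theorem for polygonal
curves and Euler's formula.

Section \ref{sec:hyp} treats hyperelliptic involutions. There we also use that
the graphs $K_5$ and $K_{3,3}$ are not planar.

\section{Spaces and complexes defined by colorings}\label{sec:def}
We keep the notation of \cite{E24}. Throughout, $P$ is a simple convex
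$3$-polytope with facets $F_1,\dots,F_m$.

\begin{definition}
A {\it vector-coloring} is a map $\Lambda$ from the set of facets to a
$\Z_2$-vector space $V$ whose image spans $V$. It defines the space
$$
N(P,\Lambda)=P\times V/\sim,\qquad
(p,a)\sim(p,b)\iff a+b\in\langle\Lambda(F)\colon p\in F\rangle,
$$
on which $V$ acts by translations. This is $\mathbb R\mathcal Z_P/H$, where $H$
is the kernel of the map $\Z_2^m\to V$, $e_i\mapsto\Lambda(F_i)$.

An {\it affine coloring of rank $r$} is a map $\lambda$ from the set of facets
to $\Z_2^r$ whose image $I(\lambda)$ affinely spans $\Z_2^r$. For such a map we
put $V=\Z_2^{r+1}$, $\Lambda=(1,\lambda)$ and $N(P,\lambda)=N(P,\Lambda)$.
\end{definition}

The space $N(P,\Lambda)$ is a cell complex. Its closed cells are the copies
$Q\times a$ of the faces $Q$ of $P$, including $P$ itself, and
$Q\times a=Q\times b$ exactly when
$a+b\in\langle\Lambda(F)\colon Q\subset F\rangle$. Modulo $2$ the boundary of
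$Q\times a$ is the sum of the cells $Q'\times a$ over the facets $Q'$ of $Q$.

\begin{construction}
A {\it region} of a coloring is a connected component of the union of all
facets of one color. The polytope with its boundary divided into regions is the
complex $\C(P,\lambda)$. (In \cite{E24} regions are called facets of this
complex.) Its {\it $1$-skeleton} $\C^1(P,\lambda)$ is the union of the edges of
$P$ separating different colors. The points where three colors meet are the
{\it vertices} of the complex. They have valence $3$, and the $1$-skeleton
consists of {\it edges} joining vertices and of {\it circles} without vertices.
Two complexes are {\it equivalent} if a homeomorphism of the underlying balls
takes regions onto regions.
\end{construction}

Any two of the three facets at a vertex of $P$ share an edge. Hence any union
of facets is a compact surface, the regions are the closures of the components
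of $\partial P\setminus\C^1(P,\lambda)$, and the intersection of two different
regions is a union of edges of $P$.

\begin{example}
For $1\leqslant k\leqslant4$ let $\C(3,k)$ be the $3$-ball
$$
B_k=\{x\in S^3\subset\mathbb R^4\colon x_1\geqslant0,\dots,x_k\geqslant0\}
$$
with the regions $B_k\cap\{x_i=0\}$, $i=1,\dots,k$. Denote its $1$-skeleton by
$\Theta_k$. Thus $\Theta_1$ is empty, $\Theta_2$ is a circle, $\Theta_3$ is the
{\it theta-graph} (two vertices joined by three edges), and $\Theta_4$ is the
complete graph $K_4$.
\end{example}

In \cite{E24} the symbol $\C(3,k)$ stands for a tetrahedron colored in $k$
colors. This is an equivalent complex, by Lemma \ref{lem:plane} below.

\section{A criterion when $N(P,\lambda)$ is a sphere}\label{sec:sphere}

\begin{theorem}\label{th:sphere}
For an affine coloring $\lambda$ of rank $r$ of a simple $3$-polytope $P$ the
following conditions are equivalent:
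\begin{enumerate}
\item $N(P,\lambda)$ is homeomorphic to $S^3$;
\item $H_2(N(P,\lambda);\Z_2)=0$;
\item there are exactly $r+1$ regions, and any two of them meet;
\item $r\leqslant3$ and $\C^1(P,\lambda)$ is homeomorphic to $\Theta_{r+1}$;
\item $r\leqslant3$ and $\C(P,\lambda)$ is equivalent to $\C(3,r+1)$.
\end{enumerate}
If they hold, the colors of the regions are $r+1$ affinely independent points.
\end{theorem}

The equivalence of (1), (4) and (5), together with the last sentence, is
\cite[Theorem 10.1]{E24}. We prove two lemmas first.

\begin{lemma}\label{lem:cycle}
Let $\Lambda$ be a vector-coloring with nonzero values such that
$H_2(N(P,\Lambda);\Z_2)=0$, and let $G_1,\dots,G_M$ be its regions. Then
$\Lambda(G_1),\dots,\Lambda(G_M)$ is a basis of $V$, and any two regions meet.
\end{lemma}
\begin{proof}
Fix a region $G$ and put $g=\Lambda(G)$. Let $K$ be the span of the colors of
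the regions meeting $G$, including $G$ itself. Let $W$ be the span of the colors
of all regions other than $G$. Denote by $z$ the sum of all distinct $2$-cells
$F\times a$ with $F\subset G$ and $a\in K$.

The chain $z$ is a cycle. Indeed, let $(F\cap F')\times a$ be an edge of such a
cell, and put $g'=\Lambda(F')\in K$. This edge lies in exactly two cells of $z$:
in $F\times a$ and $F'\times a$ if $g'=g$, and in $F\times a$ and
$F\times(a+g')$ if $g'\ne g$.

Therefore $z=\partial\sum_{a\in V}f(a)\,(P\times a)$ for some function
$f\colon V\to\Z_2$. Comparing the coefficients of an arbitrary $2$-cell
$F\times a$, we get
$$
f(a)+f(a+\Lambda(F))=
\begin{cases}
1,&\text{if $F\subset G$ and $a\in K$},\\
0,&\text{otherwise}.
\end{cases}
$$
So every $w\in W$ is a period of $f$, while $f(0)+f(g)=1$. Hence $g\notin W$.
As $G$ was arbitrary, the vectors $\Lambda(G_i)$ form a basis.

Moreover, $f(w)+f(w+g)=f(0)+f(g)=1$ for $w\in W$, so $w\in K$. Hence $K=V$.
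A proper part of a basis does not span $V$, so every region meets $G$.
\end{proof}

\begin{lemma}\label{lem:plane}
{\rm(a)} If a coloring has $M$ regions and any two of them meet, then
$M\leqslant4$ and the $1$-skeleton is homeomorphic to $\Theta_M$.

{\rm(b)} If the $1$-skeleton is homeomorphic to $\Theta_k$, then the complex is
equivalent to $\C(3,k)$.
\end{lemma}
\begin{proof}
(a) The case $M=1$ is trivial. A union of some but not all regions is a
connected surface in $\partial P$, hence a sphere with holes. The union of the
remaining regions is connected too, so there is just one hole. Thus every such
union is a disk. This settles the case $M=2$.

Let $M\geqslant3$. For $i\ne j$ the sets $G_i$, $G_j$ and $G_i\cup G_j$ are
disks, so $G_i\cap G_j$ has Euler characteristic $1$. Being a union of edges of
$P$ in the circle $\partial G_i$, it is a single arc. So the complex has no
circles, $e=\binom M2$ edges and $2e/3$ vertices. Euler's formula gives
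$$
2=M-\frac e3=M-\frac{M(M-1)}6,\quad\text{that is,}\quad (M-3)(M-4)=0.
$$
For $M=3$ we get two vertices joined by three arcs. For $M=4$ we get four
vertices and six arcs. Two arcs with a common end are two of the three sides of
a region, so their other ends differ. Hence the graph is $K_4$.

(b) A circle cuts the sphere into two disks. A theta-graph arises from it by
adding a chord of one disk, so it cuts the sphere into three disks bounded by
its three cycles. The graph $K_4$ arises by joining interior points of two edges
of a theta-graph. The new edge lies in the disk bounded by these two edges, so
we get four disks bounded by the four triangles. Thus for $k\geqslant2$ a
homeomorphism of the $1$-skeleton onto $\Theta_k$ matches the boundaries of the
regions. Extend it by coning, first over the regions and then over the ball.
For $k=1$ any homeomorphism $P\to B_1$ will do.
\end{proof}

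\begin{proof}[Proof of Theorem \ref{th:sphere}]
The implication (1)$\Rightarrow$(2) is clear, (2)$\Rightarrow$(3) is Lemma
\ref{lem:cycle}, and (3)$\Rightarrow$(4)$\Rightarrow$(5) is Lemma
\ref{lem:plane}. Assume (5) and identify $P$ with $B_{r+1}$. The $r+1$ vectors
$\Lambda(G_i)$ span $\Z_2^{r+1}$, so they form a basis. In other words, the
points $\lambda(G_i)$ are affinely independent. Send
$\bigl(x,\sum_i a_i\Lambda(G_i)\bigr)$ to the point obtained from $x$ by
multiplying $x_i$ by $(-1)^{a_i}$ for $i=1,\dots,r+1$. This defines a continuous
bijection of the compact space $N(P,\lambda)$ onto $S^3$, which proves (1).
\end{proof}

\begin{remark}\label{rem:affine}
The theorem describes all subgroups $H$ with
$\mathbb R\mathcal Z_P/H\simeq S^3$. Indeed, let $N(P,\Lambda)\simeq S^3$ for a
vector-coloring $\Lambda$. If $\Lambda(F)=0$, then each cell $F\times a$ lies in
only one $3$-cell, and there are no nonzero $3$-cycles, which is false. So Lemma
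\ref{lem:cycle} applies. The sum of the coordinates in the basis
$\Lambda(G_i)$ is a linear function equal to $1$ on all colors. Taking it as the
first coordinate we get $\Lambda=(1,\lambda)$.
\end{remark}

\begin{corollary}
For any affine coloring $N(P,\lambda)$ is a closed $3$-manifold.
\end{corollary}
\begin{proof}
Identify a small neighborhood of a point $p\in\partial P$ with an open subset
of a tetrahedron, respecting facets. Extend the coloring to the tetrahedron
using only the colors present at $p$. There are at most three of them, so they
are affinely independent. The colored tetrahedron then satisfies (3) and defines
a sphere. The part of $N(P,\lambda)$ over the neighborhood is a disjoint union
of copies of an open subset of this sphere.
\end{proof}

\section{Hyperelliptic involutions on $N(P,\lambda)$}\label{sec:hyp}
\subsection{Hamiltonian subgraphs}
Let $\lambda$ be an affine coloring of rank $r$ and let $0\ne\tau\in\Z_2^{r+1}$.
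By definition, $N(P,\lambda)/\langle\tau\rangle$ is the space given by the
coloring $\Lambda$ taken modulo $\tau$. If $\tau$ is hyperelliptic, then by
Remark \ref{rem:affine} some linear function vanishes on $\tau$ and equals $1$
on all $\Lambda(F)$. This function must be the first coordinate. So we only need
to consider $\tau\in\{0\}\times\Z_2^r=\Z_2^r$. Then
$$
N(P,\lambda)/\langle\tau\rangle=N(P,\lambda_\tau),
$$
where $\lambda_\tau$ is the affine coloring of rank $r-1$ obtained by projecting
$\lambda$ to $\Z_2^r/\langle\tau\rangle$.

\begin{definition}[see {\cite[Construction 11.2]{E24}}]
Let $1\leqslant r\leqslant4$. A {\it Hamiltonian $\Theta_r$-subgraph} is a union
$\Gamma$ of edges and circles of $\C^1(P,\lambda)$ that is homeomorphic to
$\Theta_r$ and contains all vertices of $\C(P,\lambda)$. It cuts $\partial P$
into $r$ faces $D_1,\dots,D_r$. We say that $\Gamma$ {\it induces} $\lambda$ if
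there are affinely independent points $a_1,\dots,a_r,a_1+\tau$ such that each
region in $D_i$ has color $a_i$ or $a_i+\tau$. (Since adjacent regions have
different colors, these two colors alternate in $D_i$.)
\end{definition}

\begin{theorem}\label{th:ham}
Let $\lambda$ be an affine coloring of rank $r$ of a simple $3$-polytope $P$.
Hyperelliptic involutions in $\Z_2^r$ can exist only for
$1\leqslant r\leqslant4$. For these $r$ the map
$\tau\mapsto\Gamma_\tau=\C^1(P,\lambda_\tau)$ is a bijection from the set of
such involutions onto the set of Hamiltonian $\Theta_r$-subgraphs inducing
$\lambda$.
\end{theorem}
\begin{proof}
As in Tait's classical construction (also used in \cite{G24}), {\it label} each
edge and circle of $\C^1(P,\lambda)$ by the sum of the colors on its two sides.
Then $\Gamma_\tau$ consists of the edges and circles whose label is not $\tau$.
The three labels at a vertex are distinct, so $\Gamma_\tau$ contains all
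vertices.

Let $\tau$ be hyperelliptic. By Theorem \ref{th:sphere} we have
$1\leqslant r\leqslant4$ and $\Gamma_\tau\simeq\Theta_r$, and the values of
$\lambda_\tau$ on the $r$ faces are affinely independent. This says that
$\Gamma_\tau$ induces $\lambda$. Conversely, let $\Gamma$ induce $\lambda$ with
a vector $\tau$. Then $\lambda_\tau$ is constant on each $D_i$, with different
values on different faces. So $\Gamma_\tau=\Gamma$, and $\tau$ is hyperelliptic
by the same theorem. Finally, $\lambda$ takes more than $r$ values, so some edge
or circle does not lie in $\Gamma_\tau$. Its label recovers $\tau$ from
$\Gamma_\tau$.
\end{proof}

A Hamiltonian cycle in a $3$-valent graph splits the edges into three perfect
matchings: the edges off the cycle, and two matchings alternating along it. The
cycle is {\it $h$-Hamiltonian} if exactly $h$ of the three pairs of these
matchings are {\it perfect}, that is, form Hamiltonian cycles.

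\begin{proposition}\label{prop:rank2}
Let $r=2$, let $\tau$ be hyperelliptic, and let $h$ be the number of
hyperelliptic involutions in $\Z_2^2$.
\begin{enumerate}
\item If $\C^1(P,\lambda)$ has no circles, then it is a connected $3$-valent
graph, and the hyperelliptic involutions correspond to the perfect pairs of
matchings defined by $\Gamma_\tau$. So $\Gamma_\tau$ is $h$-Hamiltonian.
\item If $\C^1(P,\lambda)$ consists of exactly two circles, then $h=2$.
\item In all other cases $h=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The graph is connected because it has a Hamiltonian cycle. Each nonzero
vector occurs once as a label at each vertex. So the label classes are the three
matchings, and $\Gamma_\sigma$ is the union of the two not labeled $\sigma$.
It remains to apply Theorem \ref{th:sphere}(4) to $\lambda_\sigma$.

(2) The three regions have different colors, since $r=2$. So the two circles
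have different labels, and $\Gamma_\sigma$ is a single circle exactly when
$\sigma$ is one of them.

(3) Suppose that there is a circle $\gamma$ and a hyperelliptic
$\sigma\ne\tau$. We have $\C^1(P,\lambda)=\Gamma_\sigma\cup\Gamma_\tau$, so one
of these two simple closed curves equals $\gamma$. It is Hamiltonian, so there
are no vertices, and we are in case (2).
\end{proof}

\begin{remark}\label{rem:exception}
According to \cite[Theorem 11.5]{E24} (we refer to the arXiv text), $h=1$
whenever $\Gamma_\tau$ is a circle without vertices. Case (2) is an exception,
and by the proposition it is the only one. It does occur: color the two bases of
a prism and its lateral surface by three different points of $\Z_2^2$. The
manifold is then $S^2\times S^1$.
\end{remark}

\subsection{The number of hyperelliptic involutions}
\begin{theorem}\label{th:count}
Let an affine coloring $\lambda$ of rank $r$ have $h\geqslant1$ hyperelliptic
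involutions in $\Z_2^r$. Then $r+1\leqslant|I(\lambda)|\leqslant2r$, and the
possible values of $h$ are exactly the following:
$$
\begin{array}{c|c|c|c|c|c|c|c|c}
r&1&2&3&3&3&4&4&4\\ \hline
|I(\lambda)|&2&3,4&4&5&6&5&6&7,8\\ \hline
h&1&1,2,3&1,2,3,4,6&1,2,3&1&1,2,6&1,2&1
\end{array}
$$
\end{theorem}
\begin{proof}
Write $I=I(\lambda)$, and let $A_p$ be the union of the facets of color $p$.
Theorem \ref{th:sphere}(3), applied to $\lambda_\tau$, gives the following test.
\begin{itemize}
\item[$(*)$] A vector $\tau\ne0$ is hyperelliptic if and only if $I$ meets
exactly $r$ cosets $\{p,p+\tau\}$, and the corresponding $r$ sets
$A_p\cup A_{p+\tau}$ are connected and meet pairwise.
\end{itemize}
Fix a hyperelliptic $\tau$ and put $k=|I|-r\geqslant1$. Then $I$ consists of $k$
whole cosets, which we call {\it $\tau$-pairs}, and $r-k$ single points. In
particular, $k\leqslant r$. For $r\leqslant2$ the bound $h\leqslant2^r-1$ is
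trivial, so let $r\in\{3,4\}$.

The $r$ cosets are affinely independent in $\Z_2^r/\langle\tau\rangle$. Hence
any four points of $I$ with zero sum form two $\tau$-pairs. This applies to the
union of any two $\sigma$-pairs, for any hyperelliptic $\sigma$.

\smallskip
{\it Let $k\geqslant3$.} A $\sigma$-pair is the intersection of two such unions,
so it is a $\tau$-pair. Thus $\sigma=\tau$ and $h=1$.

\smallskip
{\it Let $k=2$.} The two $\sigma$-pairs have the same union $S$ as the two
$\tau$-pairs. There are three ways to split $S$ into pairs, so $h\leqslant3$.
For $r=4$ let $I\setminus S=\{p,p'\}$. The regions of $\lambda_\sigma$ are
arranged as the facets of a tetrahedron. So $A_p\cap A_{p'}$ is an arc, and the
third colors $q,q'\in S$ at its two ends lie in different $\sigma$-pairs. This
excludes the splitting containing $\{q,q'\}$, and $h\leqslant2$.

\smallskip
{\it Let $k=1$.} The colors are affinely independent, and we name them
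$1,\dots,r+1$. Each hyperelliptic involution is the sum of a unique pair $ij$ of
colors. Call such pairs {\it good}. By $(*)$, if $A_i$ is disconnected, then
every good pair contains $i$.

For $r=3$ there are six pairs, and we must exclude $h=5$. Suppose that all pairs
other than $34$ are good. Since $12$ is good, $A_1$ meets $A_2$ and
$A_3\cup A_4$ is connected. Since $23$ and $13$ are good, each of $A_1$ and
$A_2$ is connected and meets $A_4$. So $34$ is good too.

For $r=4$ we assume $h\geqslant3$ and show that $h=6$. The adjacency graph of
the regions is planar. Suppose that some $A_i$ is disconnected. After
renumbering, $i=1$ and the pairs $12$, $13$, $14$ are good. Then
$A_2,\dots,A_5$ are regions, and each of $A_2,A_3,A_4$ meets $A_5$ and every
component of $A_1$. This gives a subgraph $K_{3,3}$, which is impossible.

So the five sets $A_i$ are regions. Let $12$ be good. As $K_5$ is not planar,
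two regions are disjoint, and by $(*)$ we may assume that they are $A_1$ and
$A_3$. The sets $A_1\cup A_2$, $A_3$, $A_4$, $A_5$ are arranged as the facets of
a tetrahedron. The two corners of the triangle $A_1\cup A_2$ that lie on $A_3$
belong to $A_2$. Hence $A_2,\dots,A_5$ meet pairwise. If $A_1$ also missed
$A_4$, then by $(*)$ only $12$ and $15$ could be good. So $A_1$ meets $A_4$, and
likewise $A_5$. Thus $A_1,A_3$ is the only disjoint pair of regions. By $(*)$
the good pairs are those containing exactly one of the colors $1$ and $3$, and
there are six of them.

\smallskip
All the listed values are attained in Example \ref{ex:prisms}.
\end{proof}

\begin{example}\label{ex:prisms}
Denote by $(x|w|y)$ the prism whose bases have colors $x$ and $y$ and whose
lateral facets are colored, in cyclic order, by the letters of the word $w$.
In each row of the table the colors other than $d$ are affinely independent, and
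$d=a+b+c$. In the last column $xy$ stands for the involution $x+y$. Each row is
read off from $(*)$.
$$
\begin{array}{c|c|c|l|l}
r&|I|&h&\text{prism}&\text{hyperelliptic involutions}\\ \hline
1&2&1&(1|222|2)&12\\ \hline
2&3&1&(3|12123|3)&12\\
 & &2&(1|333|2)&13,\ 23\\
 & &3&(1|123|1)&12,\ 13,\ 23\\ \hline
3&4&1&(4|12123|3)&12\\
 & &2&(2|14212|3)&12,\ 13\\
 & &3&(1|234|1)&12,\ 13,\ 14\\
 & &4&(1|344|2)&13,\ 14,\ 23,\ 24\\
 & &6&(1|234|4)&12,\ 13,\ 14,\ 23,\ 24,\ 34\\ \hline
3&5&1&(1|ababc|d)&ab\\
 & &2&(a|1cd|b)&ac,\ ad\\
 & &3&(1|abc|d)&ab,\ ac,\ ad\\ \hline
4&5&1&(4|121253|3)&12\\
 & &2&(2|14512|3)&12,\ 13\\
 & &6&(1|345|2)&13,\ 14,\ 15,\ 23,\ 24,\ 25\\ \hline
4&6&1&(1|ababc2|d)&ab\\
 & &2&(a|12cd|b)&ac,\ ad
\end{array}
$$
For the remaining cases write $i'=i+\tau$, where the points $1,\dots,r,1'$ are
affinely independent. The involution $\tau$ is hyperelliptic for the prisms
$$
(3|11'22'3'|3),\qquad(4|11'22'3|3'),\qquad(4|11'22'34'|3'),
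$$
which have $(r,|I|)=(3,6)$, $(4,7)$ and $(4,8)$ respectively.
\end{example}

\end{document}
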